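\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\Baire}{\N^{\N}}
\newcommand{\Cantor}{2^{\N}}
\newcommand{\lex}{<_{\mathrm{lex}}}
\newcommand{\res}{\upharpoonright}
\DeclareMathOperator{\dom}{dom}

\newtheorem{introtheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}

\begin{document}

\begin{abstract}
  We characterize the hereditary classes of binary structures that
  satisfy a perfect set theorem, find a least analytic graph with an
  uncountable clique, and show that distributional chaos need not be
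  witnessed by a Cantor set.
\end{abstract}

\title{Cantor cliques and finite forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

A \emph{clique} for a $d$-ary relation $R$ is a set all of whose
injective $d$-tuples lie in $R$, and a \emph{Cantor set} is a space
homeomorphic to $\Cantor$. A perfect set theorem asserts that relations
of some kind have Cantor cliques as soon as they have uncountable ones.
Silver proved such a theorem for complements of co-analytic equivalence
relations \cite{Silver}, Harrington, Marker, and Shelah for
incomparability graphs of Borel quasi-orders \cite{HMS}, and Shelah and
Kubi\'s for $G_\delta$ relations (see \cite[Remark 1.14]{Shelah} and
\cite{Kubis}). In \cite{GGM}, Geschke, Greb\'ik, and Miller combined
the first and last of these. They deduced that every Li--Yorke chaotic
Polish dynamical system has a scrambled Cantor set, which settled a
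question of Blanchard, Huang, and Snoha \cite{BHS}.

On the other hand, there are $F_\sigma$ graphs with uncountable cliques
but no Cantor cliques (see \cite{Shelah, KV}). Miller recently used them
to refute the analog of the theorem of \cite{GGM} for scrambled
$n$-tuples when $n \ge 3$ \cite{MillerScrambled}. As Silver's theorem
applies to relations of arbitrarily high Borel rank, descriptive
complexity does not explain which perfect set theorems are true. We
show that, for binary structures, the explanation is a matter of finite
combinatorics.

A \emph{forest} is a strict partial order $\prec$ in which the
predecessors of each point form a chain (we do not require
well-foundedness). A class $\calC$ of finite structures is
\emph{hereditary} if it is closed under isomorphisms and induced
substructures, and a structure is \emph{locally in $\calC$} if all of its
finite induced substructures are in $\calC$. For graphs, our result is
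as follows:

\begin{introtheorem} \label{intro:graphs}
  Suppose that $\calC$ is a hereditary class of finite graphs. Then the
  following are equivalent:
  \begin{enumerate}
    \item Every analytic graph on a Polish space that is locally in
      $\calC$ and has an uncountable clique has a Cantor clique.
    \item There is a finite forest whose comparability graph is not in
      $\calC$.
  \end{enumerate}
\end{introtheorem}

For the general case, fix a finite language of unary and binary
relation symbols. An \emph{ordered forest} is a finite forest $(A,
\prec)$ equipped with a linear order $<$, which need not be compatible
with $\prec$ in any way. It is an \emph{ordered chain} if $\prec$ is
linear, and an \emph{ordered antichain} if $\prec$ is empty. A
\emph{pattern} is a triple $(p, q, r)$ of complete quantifier-free types
of pairs of distinct points. It \emph{sends} an ordered forest $A$
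\emph{into} $\calC$ if there is a structure in $\calC$ with universe $A$
in which $(\alpha, \beta)$ has type
\begin{equation} \label{pattern} \tag{$*$}
  \begin{cases}
    p & \text{if } \alpha \prec \beta \text{ and } \alpha < \beta, \\
    q & \text{if } \alpha \prec \beta \text{ and } \alpha > \beta, \\
    r & \text{if } \alpha, \beta \text{ are $\prec$-incomparable and }
      \alpha < \beta.
  \end{cases}
\end{equation}

\begin{introtheorem} \label{intro:binary}
  Suppose that $\calC$ and $\calD$ are hereditary classes of finite
  structures. Then the following are equivalent:
  \begin{enumerate}
    \item If a Borel structure on a Polish space is locally in $\calC$
      and has an uncountable substructure locally in $\calD$, then it
      has a Cantor substructure locally in $\calD$.
    \item Every pattern that sends all ordered forests into $\calC$ and
      all ordered chains into $\calD$ also sends all ordered antichains
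      into $\calD$.
  \end{enumerate}
\end{introtheorem}

If $\calC$ and $\calD$ are defined by universal sentences in $n \ge 3$
variables, then only ordered forests with at most $n$ points need be
checked. There is therefore an algorithm that decides whether a perfect
set theorem of this form is true. The positive directions of Theorems
\ref{intro:graphs} and \ref{intro:binary} also hold within cliques of
$G_\delta$ binary relations, and the theorems of \cite{Silver},
\cite{HMS}, and \cite{GGM} quoted above all follow by inspecting a
single ordered forest with three points.

In higher arities, we do not obtain a characterization, but we show that
stability in the sense of model theory is sufficient:

\begin{introtheorem} \label{intro:stable}
  Suppose that countably many finitary relations on a Polish space have
  a common uncountable clique, and that each of them is either
  $G_\delta$, or analytic and stable. Then they have a common Cantor
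  clique.
\end{introtheorem}

All of our counterexamples come from one forest, which plays the role
for uncountable cliques that the graph $\mathbb{G}_0$ plays for
uncountable Borel chromatic numbers:

\begin{introtheorem} \label{intro:least}
  There is an $F_\sigma$ forest $\T$ on a Cantor set such that an
  analytic graph $G$ on a Polish space has an uncountable clique if and
  only if there is a continuous injective homomorphism from the
  comparability graph of $\T$ to $G$.
\end{introtheorem}

Finally, we answer the analog of the Blanchard--Huang--Snoha question for
the distributional chaos of Schweizer and Sm\'ital \cite{SS}. This is the
case of pairs, which is covered by neither \cite{GGM} nor
\cite{MillerScrambled}.

\begin{introtheorem} \label{intro:distributional}
  There is a homeomorphism of $\Cantor$ with an uncountable
  distributionally scrambled set but no distributionally scrambled
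  Cantor set.
\end{introtheorem}

In \S\ref{cliques}, we construct $\T$ and prove Theorem
\ref{intro:least}. In \S\ref{generic}, we use an uncountable set to
produce generic points indexed by a forest. These yield Theorems
\ref{intro:graphs} and \ref{intro:binary} in \S\ref{binary}, and Theorem
\ref{intro:stable} in \S\ref{stable}. We turn to dynamics in
\S\ref{chaos}, and close with some remarks in \S\ref{remarks}.

\section{Uncountable cliques} \label{cliques}

Our reference for descriptive set theory is \cite{Kechris}. A non-empty
Hausdorff space is \emph{analytic} if it is a continuous image of
$\Baire$.

Fix an uncountable set $Y$. Given a forest $T$, a \emph{$T$-condition} is
a sequence $F = (F_s)_{s \in \dom F}$, where $\dom F \subseteq T$ is
finite and $F_s$ assigns an uncountable subset of $Y$ to each function
from $\{t \in \dom F \mid t \prec s\}$ to $Y$. If $a$ has a larger
domain, then $F_s(a)$ denotes the value of $F_s$ at the appropriate
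restriction of $a$. A \emph{solution} of $F$ is a function $a \colon
\dom F \to Y$ such that $a(s) \in F_s(a)$ for all $s \in \dom F$. Any
function that meets these requirements on a downward closed subset of
$\dom F$ extends to a solution. When $T$ is a chain, conditions are
simply witnesses to iterations of the quantifier ``there exist
uncountably many'' studied by Keisler \cite{Keisler}.

We say that $F'$ \emph{extends} $F$, or $F' \le F$, if $\dom F \subseteq
\dom F'$ and every solution of $F'$ restricts to a solution of $F$. One
can always add finitely many points to the domain, by letting the new
functions be constantly $Y$ and the old ones ignore their new arguments.
A \emph{shrinking} of $F$ is a condition $F'$ with the same domain such
that $F'_s(a) \subseteq F_s(a)$ for all $a$ and $s$. Removing the values
of $a$ from $F_s(a)$ gives a shrinking whose solutions are injective on
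chains.

\begin{proposition} \label{pigeonhole}
  Suppose that $F$ is a condition, $C \subseteq \dom F$ is a chain, and
  $g$ is a function on $Y^C$ with countable range. Then $F$ has a
  shrinking on whose solutions $a$ the value $g(a \res C)$ is constant.
\end{proposition}

\begin{proof}
  We can assume that $C$ is downward closed in $\dom F$, and proceed by
  induction on $|C|$, the empty case being trivial. Set $s = \max C$.
  For each $b \in Y^{C \setminus \{s\}}$, replace $F_s(b)$ with an
  uncountable subset on which $y \mapsto g(b \cup \{(s, y)\})$ has a
  constant value $g'(b)$. Then apply the inductive hypothesis to $C
  \setminus \{s\}$ and $g'$.
\end{proof}

The following construction is modeled on Velleman's simplified morasses
\cite{Velleman} and Todorcevic's construction schemes \cite{Todorcevic}.
Set $\ell_0 = 1$. Given $\ell_n$, fix $\ell_{n+1} \in \N$ and strictly
increasing maps $f_{n,k} \colon \ell_n \to \ell_{n+1}$, for $k \le
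\ell_n$, such that $f_{n,k}$ is the identity on $k$ and the sets
$f_{n,k}(\ell_n \setminus k)$, for $k < \ell_n$, partition $\ell_{n+1}
\setminus \ell_n$. In particular, $f_{n, \ell_n}$ is the inclusion. Note
that
\begin{equation} \label{determines} \tag{$\dagger$}
  \text{$n$ and $f_{n,k}(i)$ determine both $i$ and $f_{n,k} \res i$.}
\end{equation}
Let $\T$ be the set of $z \in \prod_{n \in \N} \ell_n$ such that, for all
$n \in \N$, there is a $k \le \ell_n$ with $z(n+1) = f_{n,k}(z(n))$. We
then say that $f_{n,k}$ \emph{carries} $z$. Write $w \prec_n z$ if $w(n)
< z(n)$ and a single $f_{n,k}$ carries both $w$ and $z$. In this case,
\eqref{determines} ensures that every $f_{n,k}$ carrying $z$ also carries
$w$. Finally, write $w \prec z$ if $w \prec_n z$ for all but finitely
many $n$.

\begin{proposition} \label{forest}
  The space $\T$ is a Cantor set, $\prec$ is an $F_\sigma$ forest with an
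  uncountable chain, and every Cantor subset of $\T$ contains a Cantor
  antichain.
\end{proposition}

\begin{proof}
  The set $\T$ is closed, and has no isolated points because $f_{n,0}$
  and $f_{n, \ell_n}$ differ everywhere. Each $\prec_n$ is clopen,
  irreflexive, and transitive, so $\prec$ is an $F_\sigma$ strict partial
  order. A predecessor of $z$ is eventually carried by the maps carrying
  $z$, so there are only countably many of them. As these maps are
  strictly increasing, any two predecessors of $z$ are comparable or
  eventually equal, and \eqref{determines} implies that eventually equal
  points are equal. Thus $\prec$ is a forest. The Kuratowski--Ulam
  theorem ensures that its restriction to any Cantor set is meager, so
  Mycielski's theorem yields a Cantor antichain within that set (see
  \cite[Theorems 8.41 and 19.1]{Kechris}).

  Say that $z$ \emph{rests} at $n$ if $z(n+1) = z(n)$. The constant
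  sequence $0$ always rests. To construct a chain of length $\omega_1$
  by transfinite recursion, it is therefore enough to show that if $z_0
  \preceq z_1 \preceq \cdots$ all rest infinitely often, then so does
  some $y$ that is strictly above all of them.

  Fix $n_0 < n_1 < \cdots$ such that $z_k$ rests both at $n_k$ and
  somewhere in the interval $(n_k, n_{k+1})$, and either $z_k = z_{k+1}$
  or $z_k \prec_n z_{k+1}$ for all $n \ge n_{k+1}$. Set $y(n) = 0$ for $n
  \le n_0$. If $n = n_k$, then obtain $y(n+1)$ from $y(n)$ by applying
  $f_{n, y(n)}$. If $n_k < n < n_{k+1}$, then apply a map carrying $z_k$,
  using the inclusion whenever $z_k$ rests. Clearly $y$ rests infinitely
  often.

  As $y(n_k + 1) \ge \ell_{n_k} > z_k(n_k + 1)$, we have $z_k(n) < y(n)$
  for $n_k < n \le n_{k+1}$, so $z_k \prec_n y$ for $n_k < n < n_{k+1}$.
  The latter also holds at $n = n_{k+1}$, since $z_{k+1}$ rests there,
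  thus so does $z_k$, and $f_{n, y(n)}$ fixes $z_k(n)$. Transitivity now
  gives $z_j \prec_n y$ for all $j \in \N$ and $n > n_j$.
\end{proof}

Theorem \ref{intro:least} follows from Proposition \ref{forest} and:

\begin{theorem} \label{least}
  Suppose that $X$ is an analytic Hausdorff space and $G_j \subseteq
  X^{d_j}$, for $j \in \N$, are analytic relations with a common
  uncountable clique. Then there is a continuous injection $\phi \colon
  \T \to X$ that sends every chain to a common clique.
\end{theorem}

\begin{proof}
  Fix a continuous surjection $h \colon \Baire \to X$ and an uncountable
  set $Y \subseteq \Baire$ that $h$ sends injectively to a common clique.
  Fix closed sets $C_j \subseteq (\Baire)^{d_j} \times \Baire$ projecting
  onto the pullbacks of the $G_j$, and functions $w_j \colon Y^{d_j} \to
  \Baire$ such that $(y, w_j(y)) \in C_j$ for all injective $y \in
  Y^{d_j}$.

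  We construct conditions $F^n$, whose domains are the chains $\ell_n$
  and whose solutions are injective, as well as sequences $s^n_i \in
  \N^{<\N}$ of length at least $n$, for $i < \ell_n$, such that:
  \begin{enumerate}
    \renewcommand{\theenumi}{\alph{enumi}}
    \item If $a$ solves $F^{n+1}$ and $k \le \ell_n$, then $a \circ
      f_{n,k}$ solves $F^n$.
    \item If $a$ solves $F^n$, then $a(i)$ is in the basic clopen set
      $\calN_{s^n_i}$ for all $i < \ell_n$. Moreover, the sets
      $h(\calN_{s^n_i})$, for $i < \ell_n$, are pairwise disjoint.
    \item If $j < n$ and $u \in \ell_n^{d_j}$, then $w_j(a \circ u) \res
      n$ is the same for all solutions $a$ of $F^n$.
  \end{enumerate}
  Given $F^n$, define a condition $F$ on $\ell_{n+1}$ by $F_i = F^n_i$
  and $F_{f_{n,k}(i)}(a) = F^n_i(a \circ f_{n,k})$ for all $k \le i <
  \ell_n$. Every shrinking of $F$ satisfies (a). Shrink $F$ so that its
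  solutions are injective. As $X$ is Hausdorff, each solution admits
  sequences as in (b), so Proposition \ref{pigeonhole} yields a further
  shrinking $F^{n+1}$ satisfying (b) and (c). We obtain $F^0$ in the same
  way from any condition on $\ell_0$.

  Fix solutions $a_n$ of $F^n$. If $z \in \T$, then (a) and (b) ensure
  that $a_m(z(m)) \in \calN_{s^n_{z(n)}}$ for all $m \ge n$. So $\psi(z)
  = \lim_{n} a_n(z(n))$ defines a continuous function, and $\phi = h
  \circ \psi$ is injective. Suppose now that $(z_i)_{i < d_j}$ is an
  injective tuple from a chain, and set $y_n = (a_n(z_i(n)))_{i < d_j}$.
  For all sufficiently large $n$, the tuple $y_n$ is injective and a
  single $f_{n,k}$ carries every $z_i$, in which case (a) and (c) give
  $w_j(y_{n+1}) \res n = w_j(y_n) \res n$. It follows that $(y_n,
  w_j(y_n))$ converges to a point of $C_j$, so $(\phi(z_i))_{i < d_j} \in
  G_j$.
\end{proof}

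\section{Generic forests} \label{generic}

We next force with conditions. Mutual genericity goes back, in this
context, to Harrington's proof of Silver's theorem. The new feature here
is that our conditions leave room for further common predecessors, so
that what they decide about incomparable points remains true when those
points are placed in a larger forest.

Suppose that we are given an uncountable set $Y \subseteq \Baire$ and
countably many codes for analytic and open subsets of finite powers of
$\Baire$. Let $M$ be the transitive collapse of a countable elementary
submodel, containing these objects, of a sufficiently large $H(\theta)$.
We replace $Y$ with its image under the collapse, which is a subset of
$Y$ that is uncountable in $M$. In \S\S\ref{generic}--\ref{stable}, all
forests and conditions are taken in $M$, and a \emph{$T$-generic} filter
is an $M$-generic filter of $T$-conditions. Every condition belongs to
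such a filter.

By Proposition \ref{pigeonhole}, a $T$-generic filter $\calG$ determines
points $x(s) \in \Baire$, for $s \in T$, where $x(s)(n) = k$ if and only
if $a(s)(n) = k$ for all solutions $a$ of some condition in $\calG$.
Suppose that $B$ is a Boolean combination of analytic sets coded in $M$.
Mostowski's absoluteness theorem and the forcing theorem ensure that if a
tuple of these points is in $B$, then some $F \in \calG$ \emph{forces}
this, in the sense that the same holds for every generic filter
containing $F$.

Suppose that $D \subseteq T$ is downward closed. If $F$ is a
$T$-condition, then $F \res D = (F_s)_{s \in D \cap \dom F}$ is a
$D$-condition. If $H \le F \res D$ is a $D$-condition, then the
\emph{amalgam} that uses $H$ on $D$ and $F$ off of $D$ extends both $F$
and $H$. It follows that the restriction of a $T$-generic filter to $D$
is $D$-generic. It gives rise to the same points $x(s)$ for $s \in D$.

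\begin{proposition} \label{chains}
  Suppose that $F$ is a condition, $(s_i)_{i < d}$ enumerates a chain in
  $\dom F$, and $B \subseteq (\Baire)^d$ is an analytic set, coded in
  $M$, that contains $(a(s_i))_{i < d}$ for every solution $a$ of $F$.
  Then $F$ forces that $(x(s_i))_{i < d} \in B$.
\end{proposition}

\begin{proof}
  In $M$, fix a closed set $C \subseteq (\Baire)^d \times \Baire$
  projecting onto $B$, and a function $w \colon Y^d \to \Baire$ such that
  $(y, w(y)) \in C$ for all $y \in B \cap Y^d$. Let $\calG$ be a generic
  filter containing $F$. By Proposition \ref{pigeonhole}, there are
  conditions $F^n \le F$ in $\calG$ on whose solutions $a$ the first $n$
  digits of each $a(s_i)$ and of $w((a(s_i))_{i < d})$ are constant. Fix
  solutions $a_n$ of $F^n$, and set $y_n = (a_n(s_i))_{i < d}$. As the
  $F^n$ are pairwise compatible, the points $(y_n, w(y_n))$ converge.
  Their limit is in $C$ and projects to $(x(s_i))_{i < d}$.
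\end{proof}

Given a finite forest $A$, let $T_A$ be the forest on the disjoint union
of the \emph{trunk} $\Q$ and the \emph{blocks} $\{\alpha\} \times \Q$,
for $\alpha \in A$, in which the trunk and blocks have their usual
orders, the trunk is below every block, and the block of $\alpha$ is
below that of $\beta$ exactly when $\alpha \prec \beta$. We write
$x_\alpha$ for $x(\alpha, 0)$. If $I$ is a finite set, then $S_I$ denotes
the forest $T_I$ obtained by viewing $I$ as an antichain.

\begin{proposition} \label{open}
  Suppose that $U \subseteq (\Baire)^d$ is an open set, coded in $M$, for
  which $Y$ is a clique. Then $(x_i)_{i < d} \in U$ for every
  $S_d$-generic filter.
\end{proposition}

\begin{proof}
  We work in $M$. It is enough to find a shrinking that forces the
  conclusion, for any condition $F$ whose domain contains each $(i, 0)$.
  Given $b \colon \Q \cap \dom F \to Y$ and $i < d$, fixing the trunk
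  arguments of $F$ to be $b$ yields a condition on the block of $i$. Call
  a basic clopen set $V$ \emph{$(b,i)$-positive} if this condition has a
  shrinking all of whose solutions $a$ satisfy $a(i, 0) \in V$.

  Apply Proposition \ref{pigeonhole} to a function that selects a basic
  neighborhood of $a(i,0)$ that is not $(b,i)$-positive when there is
  one, and takes a dummy value otherwise. The constant value must be the
  dummy one. So there are uncountably many points of $Y$ all of whose
  basic neighborhoods are $(b,i)$-positive. Choosing distinct such points
  for distinct $i$, we obtain $(b,i)$-positive sets $V^b_i$ with
  $\prod_{i < d} V^b_i \subseteq U$. Perform the corresponding shrinkings
  for all $b$ and $i$, and then use Proposition \ref{pigeonhole} on the
  trunk to make $(V^b_i)_{i < d}$ constant.
\end{proof}

Given an $S_I$-condition $F$, a finite forest $A$, and $e \colon A \to
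I$, let $F[e]$ be the $T_A$-condition that agrees with $F$ on the trunk
and has a copy of the $e(\alpha)$-th block of $F$ on the block of
$\alpha$, with each copy ignoring the arguments from other blocks. If $A$
is the antichain $d$ and $e = (i_0, \ldots, i_{d-1})$, then we write
$F[i_0, \ldots, i_{d-1}]$. Note that $F' \le F$ implies $F'[e] \le
F[e]$. Moreover, if $A$ is an antichain, $e$ is injective, and $H \le
F[e]$, then amalgamation gives $F' \le F$ with $F'[e] = H$.

\begin{proposition} \label{stars}
  Suppose that $\calG$ is a $T_A$-generic filter containing $F[e]$, $d
  \ge 2$, and $\alpha_0, \ldots, \alpha_{d-1} \in A$ are pairwise
  incomparable, with all pairs having the same set of common
  predecessors. Then there is an $S_d$-generic filter containing
  $F[e(\alpha_0), \ldots, e(\alpha_{d-1})]$ whose points $x'$ satisfy
  $x'_k = x_{\alpha_k}$ for all $k < d$ and $x'(u) = x(u)$ for all $u \in
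  \Q \cap \dom F$.
\end{proposition}

\begin{proof}
  Let $D$ be the downward closure of the blocks of the $\alpha_k$. It
  consists of a chain, formed by the trunk and the blocks of the common
  predecessors, and $d$ pairwise incomparable chains above it. Each of
  these $d + 1$ chains is a countable dense linear order without
  endpoints. So there is an isomorphism from $S_d$ to $D$, in $M$, that
  fixes $\Q \cap \dom F$ pointwise and sends $(k, u)$ to $(\alpha_k, u)$
  whenever $u = 0$ or $(e(\alpha_k), u) \in \dom F$. It sends
  $F[e(\alpha_0), \ldots, e(\alpha_{d-1})]$ to a condition that $F[e]$
  extends, so the pullback of the restriction of $\calG$ to $D$ is as
  desired.
\end{proof}

\begin{proposition} \label{fusion}
  Suppose that $P$ is an $S_1$-condition and $\calO$ is a set of
  $S_2$-conditions, closed under extension, that contains an extension of
  $Q[0,0]$ for every $Q \le P$. Then:
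  \begin{enumerate}
    \item For all $n \in \N$, there is an $S_n$-condition $F$ such that
      $F[i,j] \in \calO$ for all $i < j < n$.
    \item There is a continuous function $\pi \colon \Cantor \to \Baire$
      such that, for all injective $(c_i)_{i < d}$, there is an
      $S_d$-generic filter with $x_i = \pi(c_i)$ for all $i < d$, which
      meets $\calO$ if $d = 2$ and $c_0 \lex c_1$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  For each $d$, enumerate the dense open sets of $S_d$-conditions in $M$.
  We construct $S_{2^n}$-conditions $F^n$, whose blocks are indexed by
  the binary sequences of length $n$, beginning with $F^0 = P$. Given
  $F^n$, start with $F^n[e]$, where $e \colon 2^{n+1} \to 2^n$ is the
  restriction map. For each $s \in 2^n$ in turn, the restriction of the
  current condition to the trunk and the blocks of $s^\frown 0$ and
  $s^\frown 1$ is of the form $Q[0,0]$, for some $Q \le P$. Amalgamate
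  with an extension of it in $\calO$, noting that this does not alter the
  remaining blocks. Finitely many further amalgamations produce $F^{n+1}
  \le F^n[e]$ such that $F^{n+1}[t_0, \ldots, t_{d-1}]$ is in the first
  $n$ dense open sets whenever $d \le n$ and $t_0, \ldots, t_{d-1} \in
  2^{n+1}$ are distinct.

  Induction shows that $F^n[s, t] \in \calO$ whenever $s \lex t$, which
  gives (1). If $(c_i)_{i < d}$ is injective, then the conditions
  $F^n[c_0 \res n, \ldots, c_{d-1} \res n]$ decrease and generate an
  $S_d$-generic filter. Let $\pi(c)$ be the point $x_0$ associated with
  the tuple $(c)$. Each digit of $\pi(c)$ is decided by some $F^n[c \res
  n]$, so $\pi$ is continuous and satisfies (2).
\end{proof}

\section{Binary structures} \label{binary}

Given $\chi \colon X \times X \to K$ and $p, q, r \in K$, a
\emph{$(p,q,r)$-realization} of an ordered forest $A$ is an injection
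$\alpha \mapsto x_\alpha$ from $A$ to $X$ for which $\chi(x_\alpha,
x_\beta)$ is given by \eqref{pattern}. Our main technical result ties
the Cantor sets provided by Galvin's theorem (see \cite[Theorem
19.7]{Kechris}) to an arbitrary uncountable set:

\begin{theorem} \label{main}
  Suppose that $X$ is an analytic Hausdorff space, $R$ is a $G_\delta$
  binary relation on $X$, $Y$ is an uncountable $R$-clique, $K$ is
  finite, and $\chi \colon X \times X \to K$. Suppose also that every
  fiber of $\chi$ is a Boolean combination of analytic sets, and every
  fiber containing a pair of distinct points of $Y$ is analytic. Then
  there exist $p, q, r \in K$ such that:
  \begin{enumerate}
    \item Every ordered forest has a $(p,q,r)$-realization in $X$.
    \item Every ordered chain has a $(p,q,r)$-realization in $Y$.
    \item There is a continuous injection $\pi \colon \Cantor \to X$,
      whose image is an $R$-clique, such that $\chi(\pi(c), \pi(d)) = r$
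      whenever $c \lex d$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  As $X$ is Hausdorff, we can assume that $R$ is irreflexive and
  symmetric. We will ensure that all of our maps send distinct points to
  $R$-related points, which takes care of injectivity. By pulling back
  through a continuous surjection and choosing one preimage of each point
  of $Y$, we can therefore assume that $X = \Baire$. Fix $M$ as in
  \S\ref{generic}, containing codes for the sets in the hypotheses and
  for open sets whose intersection is $R$.

  For $k \in K$, let $\calO_k$ be the set of $S_2$-conditions forcing
  that $\chi(x_0, x_1) = k$. The union of these sets is dense. There is
  therefore an $S_1$-condition $P$ and an $r \in K$ such that $P$ and
  $\calO_r$ satisfy the hypotheses of Proposition \ref{fusion}.
  Otherwise, one extension for each $k \in K$ would produce a condition
  $Q$ for which $Q[0,0]$ has no extension in any $\calO_k$. Propositions
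  \ref{open} and \ref{fusion} now give (3).

  As $K$ is finite, it only remains to find, for each $m \ge 2$, a pair
  $(p, q)$ that works for all ordered forests with at most $m$ points.
  Ramsey's theorem gives an $n \in \N$ such that every coloring of the
  two-element subsets of $n$ with $|K|^2$ colors has a homogeneous set of
  size $m$. Fix an $S_n$-condition $F$, whose domain contains each $(i,
  0)$, such that $F[i,j] \in \calO_r$ for all $i < j < n$. For each
  forest $A$ whose universe is a subset of $n$, let $F^A$ denote $F[e]$,
  where $e \colon A \to n$ is the inclusion.

  In $M$, associate with each uncountable set $Z \subseteq Y$ an
  ultrafilter $\calU(Z)$ on $Y$ that contains $Z$ and all co-countable
  sets. If $A$ is a chain and $g \colon Y^{\dom F^A} \to K$, then define
  $\lim_A g \in K$ by eliminating the variables $a(s)$ one at a time,
  from the largest $s$ to the smallest, taking the limit in $a(s)$ along
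  $\calU(F^A_s(a))$. This ultrafilter depends only on earlier variables
  that are in the trunk or in the same block as $s$. Consequently, if $B
  \subseteq A$ and $g$ depends only on the variables in $\dom F^B$, then
  $\lim_A g = \lim_B g$.

  For distinct $i, j < n$, set $g_{i,j}(a) = \chi(a(i,0), a(j,0))$ and
  $\lambda(i,j) = \lim_B g_{i,j}$, where $B$ is the two-point chain with
  $i \prec j$. Fix $p, q \in K$ and a set $H \subseteq n$ of size $m$
  such that $\lambda(i,j) = p$ and $\lambda(j,i) = q$ for all $i < j$ in
  $H$. Every ordered forest with at most $m$ points is isomorphic to a
  forest $A$ on a subset of $H$, equipped with the usual order of $\N$.
  Fix such an $A$.

  \begin{lemma} \label{homogeneous}
    There is a shrinking $F^*$ of $F^A$ whose solutions $a$ are injective
    on chains and satisfy $g_{i,j}(a) = \lambda(i,j)$ whenever $i \prec
    j$.
  \end{lemma}

  \begin{proof}
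    Suppose that $i \prec j$, and let $C$ be the chain $\{k \in A \mid k
    \preceq j\}$, so that $\lim_C g_{i,j} = \lambda(i,j)$. At each step
    of the computation of this limit, replace $F^A_s(a)$ with the set of
    its elements at which the current function agrees with its limit.
    This set is in $\calU(F^A_s(a))$, and $g_{i,j}$ has constant value
    $\lambda(i,j)$ on the solutions of the resulting shrinking. Now
    intersect the sets obtained from the finitely many pairs $i \prec j$,
    and remove the values of $a$. What remains is still in
    $\calU(F^A_s(a))$, and is therefore uncountable in $M$.
  \end{proof}

  If $A$ is a chain and $a$ solves $F^*$, then $i \mapsto a(i, 0)$ is a
  realization of $A$ in $Y$, which gives (2).

  To see (1), fix a $T_A$-generic filter containing $F^*$. If $i \prec
  j$, then Lemma \ref{homogeneous} shows that $\chi^{-1}(\lambda(i,j))$
  contains a pair of distinct points of $Y$, and is therefore analytic.
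  Proposition \ref{chains} then ensures that $x_i \mathrel{R} x_j$ and
  $\chi(x_i, x_j) = \lambda(i,j)$, which is $p$ if $i < j$ and $q$ if $i
  > j$. If $i < j$ are incomparable, then Proposition \ref{stars} shows
  that $(x_i, x_j)$ arises from an $S_2$-generic filter containing
  $F[i,j]$. So $\chi(x_i, x_j) = r$, and $x_i \mathrel{R} x_j$ by
  Proposition \ref{open}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro:graphs}]
  If (2) fails, then Proposition \ref{forest} shows that the
  comparability graph of $\T$ is a counterexample to (1). Conversely,
  suppose that (2) holds, and apply Theorem \ref{main} to an uncountable
  clique $Y$ and the characteristic function $\chi$ of an analytic graph
  that is locally in $\calC$. Then $p = q = 1$. If $r = 0$, then the
  comparability graph of every finite forest is an induced subgraph,
  contrary to (2). So $r = 1$ and $\pi(\Cantor)$ is a clique.
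\end{proof}

\begin{proof}[Proof of Theorem \ref{intro:binary}]
  Suppose that (2) holds, $X$ is a Borel structure locally in $\calC$,
  and $Y$ is an uncountable substructure locally in $\calD$. Let $\chi(x,
  y)$ be the quantifier-free type of $(x, y)$. Theorem \ref{main} yields
  a pattern $(p,q,r)$ that sends all ordered forests into $\calC$ and all
  ordered chains into $\calD$, and therefore sends all ordered antichains
  into $\calD$. As a structure with at least two points is determined by
  the types of its pairs, $\pi(\Cantor)$ is locally in $\calD$.

  Conversely, suppose that $(p, q, r)$ witnesses the failure of (2).
  Together with the lexicographic order, each finite subset of $\T$ is an
  ordered forest. If it has at least two points, then it carries a unique
  structure satisfying \eqref{pattern}, and this structure is in $\calC$.
  By uniqueness, these structures cohere to a structure on $\T$, which is
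  Borel because $\prec$ and $\lex$ are Borel. It is locally in $\calC$,
  and the uncountable chain provided by Proposition \ref{forest} is
  locally in $\calD$. But the same proposition shows that every Cantor
  subset of $\T$ contains copies of all ordered antichains, so none is
  locally in $\calD$.
\end{proof}

We took $R = X \times X$ in these proofs. Retaining $R$ shows that if the
given uncountable set is a clique for a $G_\delta$ binary relation, then
the Cantor set can be taken to be one as well. Here is an example, whose
special case for equivalence relations is \cite[Theorem 2.3]{GGM} (see
\cite{HMS, MillerGraph} for versions without $R$):

\begin{theorem} \label{antichains}
  Suppose that $X$ is an analytic Hausdorff space, $\le$ is a co-analytic
  quasi-order on $X$, and $R$ is a $G_\delta$ binary relation on $X$ for
  which some uncountable $R$-clique is a $\le$-antichain. Then some
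  Cantor $R$-clique is a $\le$-antichain.
\end{theorem}

\begin{proof}
  Apply Theorem \ref{main}, letting $\chi(x,y)$ record which of $x \le y$
  and $y \le x$ hold. Then $p$ and $q$ express incomparability. Realize
  the ordered forest on $0 < 1 < 2$ whose only relation is $0 \prec 2$.
  If $r$ expresses any comparison, then transitivity implies that $x_0$
  and $x_2$ are comparable, a contradiction.
\end{proof}

\section{Stable relations} \label{stable}

A relation $G \subseteq X^d$ is \emph{stable} if there is an $n \in \N$
for which there are no $j < d$, $a_0, \ldots, a_{n-1} \in X$, and $b_0,
\ldots, b_{n-1} \in X^{d \setminus \{j\}}$ such that $b_m \cup \{(j,
a_i)\} \in G \iff i \le m$ for all $i, m < n$. Theorem
\ref{intro:stable} is a special case of:

\begin{theorem} \label{stable:cliques}
  Suppose that countably many finitary relations on an analytic
  Hausdorff space $X$ have a common uncountable clique $Y$, and that each
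  of them is either $G_\delta$, or analytic and stable. Then they have a
  common Cantor clique.
\end{theorem}

\begin{proof}
  Add inequality to the list of relations. As pullbacks of stable
  relations are stable, we can again assume that $X = \Baire$. Fix $M$ as
  in \S\ref{generic}, containing the relevant codes, and apply
  Proposition \ref{fusion} with $\calO$ the set of all $S_2$-conditions.
  Proposition \ref{open} ensures that $\pi(\Cantor)$ is a clique for the
  $G_\delta$ relations. So it only remains to show that if $G \subseteq
  X^d$ is one of the stable analytic relations, then $(x_i)_{i < d} \in
  G$ for every $S_d$-generic filter.

  For $j < d$, call a tuple \emph{$j$-generic} if it is of the form
  \begin{equation*}
    (x(0), \ldots, x(j-1), x_0, \ldots, x_{d-j-1})
  \end{equation*}
  for some $S_{d-j}$-generic filter, where the first $j$ points come from
  the trunk. As $S_1$ is a chain and the conditions with injective
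  solutions are dense, Proposition \ref{chains} shows that all
  $(d-1)$-generic tuples are in $G$. If some $0$-generic tuple is not in
  $G$, then there is therefore a $j < d - 1$ such that all
  $(j+1)$-generic tuples are in $G$, but some $S_{d-j}$-condition $F$
  forces that the $j$-generic tuple is not. We can assume that $0,
  \ldots, j - 1 \in \dom F$.

  Given $n \in \N$, let $A$ be the forest consisting of a chain $\alpha_0
  \prec \cdots \prec \alpha_{n-1}$ and leaves $\beta_{m,k}$, for $m < n$
  and $0 < k < d - j$, where the predecessors of $\beta_{m,k}$ are
  $\alpha_0, \ldots, \alpha_m$. Set $e(\alpha_i) = 0$ and
  $e(\beta_{m,k}) = k$, fix a $T_A$-generic filter containing $F[e]$, and
  define
  \begin{equation*}
    t_{i,m} = (x(0), \ldots, x(j-1), x_{\alpha_i}, x_{\beta_{m,1}},
      \ldots, x_{\beta_{m, d-j-1}}).
  \end{equation*}
  If $i > m$, then Proposition \ref{stars} shows that $t_{i,m}$ is the
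  $j$-generic tuple of a filter containing $F$, so $t_{i,m} \notin G$. If
  $i \le m$, then there is an isomorphism from $S_{d-j-1}$ to the
  downward closure of the blocks of the $\beta_{m,k}$ that fixes the
  trunk points $0, \ldots, j-1$, sends the trunk point $j$ to $(\alpha_i,
  0)$, and sends $(k-1, 0)$ to $(\beta_{m,k}, 0)$. So $t_{i,m}$ is
  $(j+1)$-generic, thus $t_{i,m} \in G$. As $n$ was arbitrary, this
  contradicts the stability of $G$.
\end{proof}

\section{Chaos} \label{chaos}

Suppose that $f$ is a continuous self-map of a metric space $(X, \rho)$.
As observed in \cite{GGM}, the scrambled sets of Li and Yorke are the
cliques of the $G_\delta$ proximality relation that are antichains for
the Borel equivalence relation of being asymptotic. So the main result of
\cite{GGM} is an instance of Theorem \ref{antichains}.

Quasi-orders allow us to treat the notion of chaos introduced in
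\cite{Li} as well. Let $\omega(x)$ denote the set of subsequential limits
of $(f^n(x))_{n \in \N}$. A set is \emph{$\omega$-scrambled} if, for all
distinct $x$ and $y$ in it, $\omega(x) \setminus \omega(y)$ is
uncountable, $\omega(x) \cap \omega(y) \neq \emptyset$, and $\omega(x)$
contains a non-periodic point.

\begin{theorem}
  Suppose that $X$ is compact and there is an uncountable
  $\omega$-scrambled set. Then there is an $\omega$-scrambled Cantor set.
\end{theorem}

\begin{proof}
  The map $\omega$ into the hyperspace of compact sets is Borel, so it is
  continuous with respect to a finer Polish topology on $X$ (see
  \cite[Theorem 13.11]{Kechris}). The relation $\omega(x) \cap \omega(y)
  \neq \emptyset$ is then closed. The set $X'$ of points $x$ for which
  $\omega(x)$ contains a non-periodic point is analytic, and the
  quasi-order ``$\omega(x) \setminus \omega(y)$ is countable'' is
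  co-analytic (see \cite[Theorem 29.19]{Kechris}). Apply Theorem
  \ref{antichains} to $X'$, and note that a Cantor set in the finer
  topology is also one in the original topology.
\end{proof}

A pair $(x,y)$ is \emph{distributionally scrambled} if the set $\{n \in
\N \mid \rho(f^n(x), f^n(y)) < \delta\}$ has upper density one for every
$\delta > 0$, and lower density zero for some $\delta > 0$. A set is
\emph{distributionally scrambled} if it is a clique for this relation. On
compact spaces, these notions are invariant under topological conjugacy.
The idea of coding an $F_\sigma$ graph into a shift whose remaining
points are countable in number comes from \cite{MillerScrambled}. As
pairs require infinitely many scales, we use an infinite alphabet.

\begin{proof}[Proof of Theorem \ref{intro:distributional}]
  By Proposition \ref{forest}, there are closed graphs $G_k$ on $\Cantor$
  whose union $G$ has an uncountable clique but no Cantor clique. Let
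  $(k_m, s_m, t_m)_{m \in \N}$ enumerate, without repetition, the triples
  $(k, s, t)$ for which $s$ and $t$ are distinct binary sequences of the
  same length and $G_k \cap (\calN_s \times \calN_t) \neq \emptyset$. Set
  $I_j = [j^2, (j+1)^2)$, and fix even numbers $0 = j_0 < j_1 < \cdots$
  such that $j_{m+1} / j_m \to \infty$.

  Set $L = \{0\} \cup \{2^{-k} \mid k \in \N\}$, equip $L^\Z$ with the
  metric $\rho(x, y) = \max_{i \in \Z} 2^{-|i|} |x(i) - y(i)|$, and let
  $\sigma$ be the left shift. Define $\pi \colon \Cantor \to L^\Z$ as
  follows. If $i < 0$, then $\pi(c)(i) = 2^i c(-i-1)$. If $i \in I_j$ and
  $j_{2m+1} \le j < j_{2m+2}$, then $\pi(c)(i) = 0$. And if $i \in I_j$
  and $j_{2m} \le j < j_{2m+1}$, then
  \begin{equation*}
    \pi(c)(i) =
    \begin{cases}
      0 & \text{if } c \in \calN_{s_m}, \\
      2^{-k_m} & \text{if } c \in \calN_{t_m}, \\
      2^{-k_m} (j \bmod 2) & \text{otherwise.}
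    \end{cases}
  \end{equation*}
  Then $\pi$ is a continuous injection.

  \begin{lemma} \label{coding}
    Suppose that $c, d \in \Cantor$ are distinct. Then $(\pi(c), \pi(d))$
    is distributionally scrambled if and only if $c \mathrel{G} d$.
  \end{lemma}

  \begin{proof}
    Set $N_\delta = \{i \in \N \mid \rho(\sigma^i(\pi(c)),
    \sigma^i(\pi(d))) < \delta\}$. If $\pi(c)$ and $\pi(d)$ differ by
    less than $\delta$ on $I_j$, then $|I_j \setminus N_\delta|$ is
    bounded by a constant depending only on $\delta$. The stretches on
    which both sequences vanish therefore ensure that every $N_\delta$
    has upper density one.

    If $c \mathrel{G_k} d$, then $(k, c \res n, d \res n)$ occurs in our
    enumeration for all sufficiently large $n$. For the corresponding
    $m$, the interval $[j_{2m}^2, j_{2m+1}^2)$ is disjoint from
    $N_{2^{-k}}$, which thus has lower density zero.

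    Suppose now that $(c, d) \notin G$ and $\delta > 0$. As the graphs
    $G_k$ are closed, there are only finitely many $m$ for which
    $2^{-k_m} \ge \delta$ and $\calN_{s_m} \times \calN_{t_m}$ contains
    $(c, d)$ or $(d, c)$. For every other $m$, either $2^{-k_m} <
    \delta$, or $c$ and $d$ fall under the same case of the displayed
    definition, or exactly one of them falls under the third case. So for
    all sufficiently large $j$, the sequences $\pi(c)$ and $\pi(d)$
    differ by less than $\delta$ on at least one of $I_{2j}$ and
    $I_{2j+1}$. Hence $N_\delta$ has lower density at least $1/2$.
  \end{proof}

  Let $X$ be the closure of $W = \bigcup_{i \in \Z}
  \sigma^i(\pi(\Cantor))$. It is shift-invariant, compact, and
  zero-dimensional, and it has no isolated points because $W$ is a union
  of Cantor sets. So $X$ is a Cantor set, and Lemma \ref{coding} yields
  an uncountable distributionally scrambled subset.

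  Each point of $X \setminus W$ is the limit of a sequence
  $\sigma^{i_n}(\pi(c_n))$ with $i_n \to -\infty$ or $i_n \to \infty$. In
  the first case, it is zero. In the second, it changes value at most
  once, since $|I_j| \to \infty$. Thus $X \setminus W$ is countable. A
  distributionally scrambled Cantor set would therefore meet some
  $\sigma^i(\pi(\Cantor))$ in an uncountable compact set. As being
  distributionally scrambled is shift-invariant, Lemma \ref{coding} would
  then give an uncountable compact $G$-clique, and hence a Cantor
  $G$-clique, a contradiction.
\end{proof}

\section{Further remarks} \label{remarks}

Theorem \ref{intro:graphs} applies to many classes that have nothing to
do with transitivity. Stars and disjoint unions of complete graphs are
comparability graphs of forests. So uncountable cliques yield Cantor
cliques in every analytic graph whose induced stars, or whose induced
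matchings, are of bounded finite size.

It was noted in \cite[\S4]{GGM} that the perfect set theorem there
extends to quasi-metrics, at the cost of replacing $\epsilon$-separation
with $(\epsilon / 2)$-separation. For Borel quasi-metrics, this follows
from the three-point forest used in the proof of Theorem
\ref{antichains}. The factor cannot be improved, as is witnessed by the
Borel metric on $\T$ in which distinct points are at distance $2$ if they
are comparable and at distance $1$ otherwise.

Theorem \ref{stable:cliques} contains the perfect set theorem for
countably many $G_\delta$ relations (see \cite{DK}). It also covers
independence in pregeometries. Indeed, suppose that $a_i$ and $b_m$, for
$i, m < n$, are as in the definition of stability, where $G$ is the set
of independent $d$-tuples. Then $a_i$ is in the closure of $b_m$ if and
only if $i > m$. So $a_1, \ldots, a_{n-1}$ are independent points in the
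closure of $b_0$, thus $n \le d$. It follows that if dependence is
co-analytic, then an uncountable independent clique for a $G_\delta$
relation gives rise to a Cantor set with the same properties.

We do not know whether there is a finite criterion, in the style of
Theorem \ref{intro:binary}, for languages of higher arity. The proof of
Theorem \ref{main} relies on the fact that every pair in a forest is
either a chain or an antichain, and we have no comparable control over
tuples that are neither.

\end{document}
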